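\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\DeclareMathOperator{\disc}{disc} \DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv} \DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol} \DeclareMathOperator{\Br}{Br}
\newcommand{\Q}{\mathbf{Q}} \newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}} \newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}} \newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}} \newcommand{\SO}{\mathbf{SO}}
\newcommand{\Spin}{\mathbf{Spin}} \newcommand{\QTG}{\Q\mathrm{TG}}
\newcommand{\innp}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}~}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{\textbf{The totally geodesic spectrum of an\\ arithmetic hyperbolic $n$--manifold}}
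\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a complete hyperbolic $n$--manifold of finite volume. The closed geodesics and totally geodesic submanifolds of $M$ form a collection of smaller manifolds, and one would like to know how much of $M$ this collection remembers. For arithmetic $M$ the case of geodesics is well understood. Their lengths, up to rational multiples, determine the commensurability class when $n\not\equiv 1\bmod 4$ (\cite{Re}, \cite{CHLR}, \cite{PR1}, \cite{PR2}, \cite{Ga}), and fail to do so in every dimension $n\equiv1\bmod 4$ \cite{PR1}. This article gives the corresponding dichotomy for submanifolds of dimension at least two.

McReynolds and Reid \cite{McR} showed that the totally geodesic surfaces of an arithmetic hyperbolic 3--manifold determine its commensurability class, provided there are any. Meyer \cite{Me} proved the analogue for $n\ge4$ among \emph{standard} manifolds, those defined by quadratic forms. He asked what happens for the nonstandard ones, which are defined by skew-hermitian forms over quaternion algebras \cite[Question 4]{Me}. We consider his question and a refinement of it.

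\begin{question}\label{q1}
Must two nonstandard arithmetic manifolds be commensurable if they contain the same totally geodesic submanifolds up to commensurability?
\end{question}

\begin{question}\label{q2}
If not, does it help to know the submanifolds up to isometry, together with their multiplicities?
\end{question}

Here are the precise definitions. A \emph{submanifold} of $M=\mathbf H^n/\Gamma$ is a $\Gamma$--orbit of totally geodesic subspaces $H\subset\mathbf H^n$, with $2\le\dim H<n$, for which $H/\Stab(H,\Gamma)$ has finite volume. Let $\ell_X(M)$ be the number of orbits for which this quotient is isometric to $X$. The \emph{totally geodesic spectrum} of $M$ is
\[ \mathcal{TG}(M)=\{(X,\ell_X(M))~:~\ell_X(M)\ne0\}, \]
and $\QTG(M)$ is the set of commensurability classes of the manifolds $X$ that occur in it. We call $M$ \emph{classical} if it is arithmetic and is defined by an algebra with orthogonal involution $(A,\sigma)$ over a number field $F$ (see \S\ref{arith}). For $n\ge4$ this covers every arithmetic manifold, standard or not, except the trialitarian ones in dimension 7 \cite{LM}. As in \cite{Me}, those are not treated here.

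Our main result answers Question \ref{q1} for hyperbolic manifolds of every dimension.

\begin{theorem}\label{main}
Let $n\ge4$. Classical arithmetic hyperbolic $n$--manifolds are determined up to commensurability by $\QTG$ if and only if $(n+1)/2$ is not an odd prime.
\end{theorem}

The exceptional dimensions are thus $5,9,13,21,25,33,\dots$. In dimensions $17,29,41,\dots$, submanifolds determine the commensurability class although lengths do not. When $n$ is even all classical manifolds are standard, and Theorem \ref{main} is Meyer's theorem. For odd $n$ it follows from the next three results.

\begin{theorem}\label{composite}
Let $n=2m-1$ with $m$ composite, and let $M,M'$ be classical $n$--manifolds. If $\QTG(M)=\QTG(M')$, then $M$ and $M'$ are commensurable.
\end{theorem}

\begin{theorem}\label{prime}
Let $n=2m-1$ with $m$ an odd prime, and let $M,M'$ be classical $n$--manifolds defined by $(A,\sigma)$ over $F$ and $(A',\sigma')$ over $F'$. Then $\QTG(M)=\QTG(M')$ if and only if $F=F'$ and the two algebras with involution are isomorphic over every completion of $F$. Only finitely many commensurability classes share a given set $\QTG(M)$.
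\end{theorem}

The ambiguity is finite but unbounded, and the answer to Question \ref{q2} is also negative.

\begin{theorem}\label{mult}
Let $n=2m-1$ with $m$ an odd prime. There are arbitrarily large families of pairwise incommensurable closed orientable classical $n$--manifolds with the same volume and the same totally geodesic spectrum. They have submanifolds of every odd dimension from $3$ to $n-2$, and for $n\ge9$ they contain totally geodesic surfaces.
\end{theorem}

The method comes from \cite{McR}. There a Fuchsian subgroup is replaced by an algebra over a subfield, and the local behavior of that algebra is prescribed so as to probe the ambient algebra one prime at a time. We do this in Sections \ref{rigid} and \ref{align}. The new point is that local information does not suffice in higher dimensions. The missing global information is carried by submanifolds defined over \emph{extensions} of $F$, and suitable ones exist when $m$ is composite. Theorem \ref{mult} follows the other strategy of \cite{McR}: use congruence conditions to make two groups meet the stabilizers of subspaces in the same way, and then match the multiplicities.

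The locally isomorphic groups that we use go back to Kneser's counterexamples to the Hasse principle \cite{Kn}. Groups differing in their local invariants were applied to spectral problems in \cite{LSV} and \cite{PR1}. The closest earlier negative result for submanifolds is McReynolds' \cite{Mc}. It concerns lattices in products of special linear groups, and compares commensurability classes of those submanifolds that come from a fixed field.

\section{Preliminaries}

We gather here the facts on forms, lattices and submanifolds that the proofs require.

\medskip\noindent\textbf{Notation:}~$F$ is a number field, and a subscript $v$ indicates extension of scalars to the completion $F_v$. The symbol $(a,b)$ denotes a quaternion algebra or its class in the Brauer group, which is written additively. The finite adeles of $\Q$ are denoted by $\A_f$.

\subsection{}

Let $Q$ be a quaternion algebra over $F$, possibly split. A \emph{space} over $Q$ is a free right $Q$--module $V$ of finite rank $m$ with a nondegenerate skew-hermitian form. It has a diagonalization $\innp{w_1,\dots,w_m}$ by invertible pure quaternions, and $\disc V=\prod w_i^2\in F^\times/F^{\times2}$. Over a field splitting $Q$, Morita equivalence turns $V$ into a quadratic space of dimension $2m$ with signed discriminant $\disc V$. The adjoint involution $\sigma$ on $A=\End_Q(V)$ is orthogonal, and $(A,\sigma)$ determines $V$ up to similarity. Every central simple $F$--algebra of even degree with an orthogonal involution arises in this way. Over any field where $Q$ is a division algebra, all isometries of $V$ have determinant $1$ \cite[\S2.6]{Kn}.

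Put $\G=\SO(V)$. Twisting by $c\in H^1(F,\G)$ gives a space $V^c$, and all spaces with the rank and discriminant of $V$ are obtained. The spin covering gives a map $\delta$ from $H^1(F,\G)$ to the 2--torsion subgroup $\Br_2(F)$. We use the following results (\cite{Kn}, \cite[Chap.~6]{PlR}, \cite[Chap.~10]{Sch}; for (c) see also \cite[\S4]{Sa} and \cite[\S2]{Ko1}).

\begin{theorem}\label{kneser}
Let $V$ have rank at least $2$.
\begin{itemize}
\item[(a)] For finite $v$, the map $\delta\colon H^1(F_v,\G)\to\Br_2(F_v)\cong\Z/2$ is bijective.
\item[(b)] If $Q_v$ is split, distinct classes in $H^1(F_v,\G)$ give non-isometric spaces. If $v$ is finite and $Q_v$ is not split, both classes give spaces isometric to $V_v$.
\item[(c)] A class in $H^1(F,\G)$ is determined by its localizations. A family $(c_v)$, with almost all $c_v$ trivial, comes from a global class if and only if $\sum_v\inv_v\delta(c_v)=0$.
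\item[(d)] A class in $H^1(F,\G_{\rm ad})$ that is trivial at every place is trivial.
\end{itemize}
\end{theorem}

Two kinds of twist will occur. First, let $V=V_1\perp V_2$ and let $\mu_2$ act by scalars on $V_2$. An element $t\in F^\times$ defines a class in $H^1(F,\mu_2)$, and its image $c\in H^1(F,\G)$ satisfies
\begin{equation}\label{scale}
V^c=V_1\perp tV_2,\qquad \delta(c)=(t,\disc V_2).
\end{equation}
For split $Q$ this is the usual scaling formula for the Clifford invariant. The general case is the same, because the preimage of $\mu_2$ in the spin group depends only on the rank and discriminant of $V_2$. When $V_1=0$ we call $c$ a \emph{scalar class}.

Second, let $L/F$ be a finite extension and $V_1$ a space over $Q\otimes_FL$. Composing its form with the trace gives a space $\tr V_1$ over $Q$. The inclusion $R_{L/F}\SO(V_1)\subset\SO(\tr V_1)$ induces a map $b\mapsto\tr b$ on $H^1$, with $\tr(V_1^b)=(\tr V_1)^{\tr b}$ and
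\begin{equation}\label{transfer}
\disc(\tr V_1)=N_{L/F}(\disc V_1),\qquad \inv_v\delta(\tr b)=\sum_{\nu\mid v}\inv_\nu\delta(b).
\end{equation}
The first identity can be checked over the function field of the conic of $Q$, where it is the formula for the transfer of an even dimensional quadratic form. The second holds because the inclusion lifts to spin groups and induces the norm $R_{L/F}\mu_2\to\mu_2$ on the kernels.

\subsection{}\label{arith}

Let $F\subset\R$ be totally real, with identity place $v_0$. A central simple $F$--algebra with orthogonal involution $(A,\sigma)$ of degree $n+1\ge3$ is \emph{admissible} if it is adjoint to a real quadratic form of signature $(n,1)$ at $v_0$ and to a definite form at every other real place. A space is admissible if its algebra is. We identify $A_{v_0}$ with $\End(\R^{n,1})$, and $\mathbf H^n$ with the set of negative lines in $\R^{n,1}$. The arithmetic subgroups of $\SO(A,\sigma)$ act as lattices on $\mathbf H^n$, and $M$ is \emph{defined by} $(A,\sigma)$ if it lies in their commensurability class.

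\begin{lemma}\label{comm}
Two admissible pairs define the same commensurability class if and only if they have the same field $F\subset\R$ and are isomorphic over $F$.
\end{lemma}

\pf{Proof} The group $R_{F/\Q}\SO(A,\sigma)$ is almost $\Q$--simple; for $n=3$ this is because the discriminant is negative at $v_0$. Its arithmetic subgroups are therefore Zariski dense \cite{Bo}. Over $\mathbf C$ it is a product of copies of $\mathrm{SO}(n+1)$, whose standard representations are irreducible and pairwise inequivalent. Hence each arithmetic subgroup spans $A\subset\End(\R^{n,1})$ over $\Q$. An isometry that makes two lattices commensurable thus conjugates one algebra onto the other, respecting scalars and adjoints. Conversely, an isomorphism of pairs is induced at $v_0$ by a similarity, and it matches arithmetic subgroups up to finite index.\qed

\begin{lemma}\label{similar}
Let $V$, $V^c$ and $V^{c'}$ be admissible spaces of discriminant $d$. If $c_v=c'_v$ at every finite place where $d$ is a square, then $V^c$ and $V^{c'}$ are similar.
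\end{lemma}

\pf{Proof} After twisting we may take $c'=1$. We claim that every $c_v$ is scalar. At a real place this follows from $V^c_v\cong\pm V_v$ and Theorem \ref{kneser}(b). At a finite place where $d$ is not a square, both classes are scalar by (\ref{scale}) and Theorem \ref{kneser}(a). At the other places $c_v=1$. Scalar classes die in $H^1(F_v,\G_{\rm ad})$, so $c$ dies in $H^1(F,\G_{\rm ad})$ by Theorem \ref{kneser}(d). The two algebras with involution are therefore isomorphic.\qed

\subsection{}

We next attach an algebra to each submanifold. Let $(A,\sigma)$ be admissible. Consider a subring $L\ne F$ of $A$ which is a field of $\sigma$--symmetric elements, has identity element $\epsilon$, and contains $F\epsilon$. Let $B$ be the centralizer of $L$ in $\epsilon A\epsilon$. We call $L$ a \emph{block} if $(B,\sigma)$ is admissible with respect to a real place $\nu_0\mid v_0$ of $L$. By the double centralizer theorem,
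\begin{equation}\label{degree}
\deg(\epsilon A\epsilon)=[L:F]\deg B,\qquad [B]=[A\otimes_FL]\in\Br(L).
\end{equation}
Let $\pi\in L\otimes_F\R$ be the idempotent belonging to $\nu_0$. The \emph{subspace of the block} is $W=\pi\R^{n,1}$. It has signature $(k,1)$, where $k+1=\deg B$.

The following is the description of totally geodesic subspaces by subforms and Weil restriction due to Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS}. We prove it in the form that we need.

\begin{proposition}\label{blocks}
Let $M=\mathbf H^n/\Gamma$ be defined by $(A,\sigma)$. A subspace $W\subset\R^{n,1}$ of signature $(k,1)$, $2\le k<n$, gives a submanifold of $M$ if and only if it is the subspace of a block. This submanifold is defined by $(B,\sigma)$.
\end{proposition}

\pf{Proof} Given a block, $b\mapsto b+1-\epsilon$ embeds $R_{L/F}\SO(B,\sigma)$ in $\G=\SO(A,\sigma)$. An arithmetic subgroup of it acts as a lattice on the hyperbolic space of $W$, and is virtually contained in $\Stab(W,\Gamma)$. As the latter acts discretely, the two are commensurable.

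Conversely, suppose $W$ gives a submanifold. Let $\mathfrak j\subset A$ be the Lie algebra of the Zariski closure of $\Stab(W,\Gamma)\cap\G(F)$. Then $\mathfrak j_{v_0}$ lies in $\mathfrak{so}(W)\oplus\mathfrak{so}(W^\perp)$, and it projects onto the first summand by Borel density. The first summand is simple and noncompact and the second is compact, so $\mathfrak j_{v_0}\supset\mathfrak{so}(W)$.

Let $C\subset A$ be the unital $F$--algebra generated by $\mathfrak j$. Since $\mathfrak{so}(W)$ is absolutely irreducible on $W$, we have $C_{v_0}=\End(W)\times C'$. Here $C'$ is an algebra of operators on the definite space $W^\perp$ that is closed under adjoints. Thus $C$ is semisimple. Let $B$ be its simple factor with $\End(W)\subset B_{v_0}$, let $L$ be the center of $B$, and let $\epsilon$ be its identity. Then $B$ is $\sigma$--stable, and $\End(W)=B_{\nu_0}$ for a real place $\nu_0$ of $L$.

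At $\nu_0$ we see that $\sigma$ is trivial on $L$ and orthogonal on $B$. At every other archimedean place of $L$, the algebra $B$ acts on a definite space with $\sigma$ as adjoint. Hence $L$ is totally real and $(B,\sigma)$ is admissible. Finally, the centralizer of $L$ in $\epsilon A\epsilon$ contains $B$ and also becomes $\End(W)$ at $\nu_0$, so it equals $B$.\qed

\medskip
Suppose that $A=\End_Q(V)$ with $Q$ a division algebra, and write $V_\R=\R^{n,1}$. We call $U=\epsilon V$ the \emph{hull} of $W$. It is the smallest $Q$--subspace with $W\subset U_\R$. Indeed, a right ideal of $A$ that contains $\pi$ after extension of scalars contains the Galois conjugates of $\pi$, and so contains their sum $\epsilon$.

\begin{lemma}\label{field}
For odd $n\ge5$, the set $\QTG(M)$ determines $F$ and $Q$.
\end{lemma}

\pf{Proof} In a diagonalization of $V$, exactly one summand is indefinite at $v_0$. Omitting a definite summand gives a block with $L=F\epsilon$. By Lemma \ref{comm} and Proposition \ref{blocks}, $\QTG(M)$ determines the algebras $B$ and their centers $L\subset\R$. The smallest center is $F$, and any $B$ with this center has Brauer class $[Q]$.\qed

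\section{Rigidity in composite rank: Theorem \ref{composite}}\label{rigid}

The proof rests on the existence of a block that fills up $V$ and has prescribed behavior at finitely many places.

\begin{proposition}\label{probe}
Let $V$ be admissible, of discriminant $d$ and rank $m=er$ with $e,r\ge2$. Let $\Sigma$ be a finite set of finite places at which $d$ is a square. Then $V\cong\tr V_1$ for an admissible space $V_1$ over $Q\otimes_FL$, where $F\subset L\subset\R$, $[L:F]=e$, and $\disc V_1$ is a square at every place above $\Sigma$.
\end{proposition}

We first show how the theorem follows.

\subsection{Proof of Theorem \ref{composite}}

By Lemma \ref{field}, $M$ and $M'$ are defined by spaces $V$ and $V'$ over the same $F$ and $Q$. We may therefore identify $A'$ with $A$. Let $\Sigma$ be the finite set of finite places at which $d=\disc V$ is a square and at least one of $\SO(V)$, $\SO(V')$ is not quasi-split. Proposition \ref{probe} provides a block $L$ of $(A,\sigma)$ with $\epsilon=1$, whose algebra $B=\End(V_1)$ has degree $2r$.

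By hypothesis $(A,\sigma')$ has a block whose algebra with involution is isomorphic to $(B,\sigma)$ over $L$. By (\ref{degree}) the identity of that block is also $1$. The Skolem--Noether theorem now allows us to conjugate $\sigma'$ so that $\sigma'=\sigma$ on $B$. Both involutions are orthogonal, so $\sigma'(x)=\lambda^{-1}\sigma(x)\lambda$ for a $\sigma$--symmetric unit $\lambda$. This unit centralizes $B$, and hence $\lambda\in L^\times$. Up to similarity we thus have
\[ V'=\tr(\lambda V_1)=V^c,\qquad c=\tr b, \]
where $b\in H^1(L,\SO(V_1))$ is the scalar class of $\lambda$.

Let $v$ be a finite place at which $d$ is a square. If $v\in\Sigma$, then $\delta(b)=(\lambda,\disc V_1)$ vanishes at all places above $v$. So $c_v=1$ by (\ref{transfer}) and Theorem \ref{kneser}(a). If $v\notin\Sigma$, both groups are quasi-split with trivial discriminant. Then $Q_v$ is split and both quadratic spaces are hyperbolic, so $c_v=1$ by Theorem \ref{kneser}(b). Lemmas \ref{similar} and \ref{comm} show that $M$ and $M'$ are commensurable.\qed

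\subsection{Proof of Proposition \ref{probe}}

We construct in turn the field, the discriminant and the space. Fix a representative $d\in F^\times$. Its sign is $(-1)^{m+1}$ at $v_0$ and $(-1)^m$ at the other real places. At finitely many places choose monic polynomials of degree $e$ with constant term $(-1)^ed$, as follows.
\begin{itemize}
\item At a real place, the roots are real and distinct and have sign $(-1)^r$, except for a single root at $v_0$, which has the opposite sign.
\item At $v\in\Sigma$, the roots are distinct squares in $F_v$.
\item At one further finite place, where $d$ is a unit, the polynomial is irreducible. For this take a generator of norm $d$ of the unramified extension of degree $e$.
\end{itemize}
These conditions are open in the $e-1$ free coefficients, so by weak approximation one polynomial over $F$ meets them all. Let $\xi$ be a root, put $L=F(\xi)$, and embed $L$ in $\R$ by the exceptional root at $v_0$. Then $L$ is totally real of degree $e$ over $F$, $N_{L/F}(\xi)=d$, and $\xi$ is a square at every place above $\Sigma$.

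An element of $L^\times$ is the square of a pure quaternion of $Q\otimes L$ exactly when it is a nonsquare at each ramified place. These places are finite, so each has at least four square classes. By weak approximation, every element of $L^\times$ is therefore a product of two squares of pure quaternions. As $r\ge2$, there is a space $V_0$ of rank $r$ over $Q\otimes L$ with discriminant $\xi$. By (\ref{transfer}), $V=(\tr V_0)^c$ for some class $c$.

We now choose local classes $b_\nu\in H^1(L_\nu,\SO(V_0))$ that map to $c_v$ for each $v$. At a finite $v$ this is possible by Theorem \ref{kneser}(a) and (\ref{transfer}), and we take all $b_\nu$ trivial when $c_v$ is. At a real $v$, write the quadratic space $V_v$ as an orthogonal sum of $e$ spaces of dimension $2r$, indexed by the places $\nu\mid v$. All of them are definite except one at $v_0$, which we assign to the identity place of $L$. By the choice of the signs of $\xi$, each summand is the twist of $(V_0)_\nu$ by a class $b_\nu$. These classes map to $c_v$ by Theorem \ref{kneser}(b).

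By (\ref{transfer}),
\[ \sum_\nu\inv_\nu\delta(b_\nu)=\sum_v\inv_v\delta(c_v)=0. \]
Theorem \ref{kneser}(c) over $L$ gives a global class $b$ with these localizations, and the same result over $F$ gives $\tr b=c$. The space $V_1=V_0^b$ has all the required properties.\qed

\section{Aligning submanifolds: Theorem \ref{prime}}\label{align}

Throughout this section $m$ is an odd prime, and $M,M'$ are defined by spaces $V,V'$ of rank $m$ and discriminants $d,d'$.

\subsection{Recovering the local types}

Assume $\QTG(M)=\QTG(M')$. By Lemma \ref{field} the fields and quaternion algebras agree. Let $v$ be a finite place at which $Q$ splits, so that $V_v$ is a quadratic space of dimension $2m$. There are two quadratic spaces over $F_v$ of dimension $2m-2$ and trivial discriminant: the hyperbolic space $f_0$, and the space $f_1$ of Witt index $m-3$. Each is isometric to all its scalar multiples. The classification of forms over $F_v$ leaves three cases.
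\begin{itemize}
\item $V_v$ is hyperbolic. It contains $f_0$ but not $f_1$.
\item $V_v$ has Witt index $m-2$, so $d$ is a square. It contains $f_1$ but not $f_0$.
\item $d$ is not a square. Then $V_v$ contains both $f_0$ and $f_1$, and its similarity class is determined by $d$.
\end{itemize}

Every nondegenerate subspace of codimension 2 in $V_v$ is isometric to $U_v$ for some $U\subset V$ of rank $m-1$ that is indefinite at $v_0$. To see this, take $U=x^\perp$, where $x\in V$ approximates a generator of the complementary plane at $v$ and of a definite plane at $v_0$. Such a $U$ gives a block with center $F$, so $V'$ has a subspace similar to $U$. The same is true with $V$ and $V'$ exchanged, and so $V_v$ and $V'_v$ fall under the same case.

In particular $d$ and $d'$ are squares at the same places, with finitely many exceptions. By the Chebotarev density theorem $d=d'$ in $F^\times/F^{\times2}$. It follows that $V_v$ and $V'_v$ are similar at the finite places where $Q$ splits. They are similar at the ramified places by Theorem \ref{kneser}(b), and at the real places by admissibility.

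\subsection{Moving a submanifold}

The converse uses the following lemma, which is where primality enters. Its proof is given below.

\begin{lemma}\label{proper}
Suppose that $d$ is a square at some place where $Q$ ramifies. Then the hull of every block is a proper subspace of $V$.
\end{lemma}

Assume that the two algebras with involution are isomorphic at every place. Then they have the same $Q$ and the same $d$. After scaling $V'$ we have $V'=V^c$, with $c$ trivial at the real places. Let $T$ be the set of finite places at which $d$ is a square and $c_v\ne1$. At a finite place where $d$ is a square, similar spaces are isometric, by (\ref{scale}) and Theorem \ref{kneser}(a). So Theorem \ref{kneser}(b) gives $T\subset\Ram Q$. By Lemma \ref{similar}, the set $T$ determines the commensurability class of $M'$. This proves the finiteness assertion, and it also disposes of the case $T=\emptyset$.

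Suppose that $T\ne\emptyset$, and consider a block of $V$ with hull $U$. By Lemma \ref{proper} we can write $V=V_1\perp\innp w$ with $U\subset V_1$. The summand $\innp w$ is definite at all real places, so $w^2$ is totally negative. Also $w^2$ is a nonsquare at each place of $\Ram Q$.

If $|T|$ is even, put $T_1=T$. If $|T|$ is odd, Theorem \ref{kneser}(c) shows that $d$ is not a square in $F$. In that case choose a finite place $v_1$ at which neither $d$ nor $w^2$ is a square, and put $T_1=T\cup\{v_1\}$. The quaternion algebra ramified exactly at $T_1$ is split by $F(w)$, so it has the form $(a,w^2)$. Here $a$ is totally positive, since the algebra splits at the real places.

The space $V''=V_1\perp\innp{aw}$ is thus admissible. By (\ref{scale}) it is the twist of $V$ by a class that agrees with $c$ at every finite place where $d$ is a square. By Lemma \ref{similar}, $V''$ is similar to $V'$. As $V''$ contains $U$, it has a block with the given algebra $(B,\sigma)$. Hence $\QTG(M)\subset\QTG(M')$, and equality follows by symmetry.\qed

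\pf{Proof of Lemma \ref{proper}} Suppose that a block has $\epsilon=1$. Then $[L:F]\deg B=2m$ with $[L:F]\ge2$ and $\deg B\ge3$. Since $m$ is prime, $[L:F]=2$ and $\deg B=m$. An algebra of odd degree with an orthogonal involution is split, so $(B,\sigma)$ is adjoint to a quadratic form over $L$. Diagonalizing this form writes $1\in B$ as a sum of $m$ mutually orthogonal symmetric idempotents. They decompose $V$ as $\innp{w_1}\perp\dots\perp\innp{w_m}$, with each summand stable under $L$.

Write $L=F(\sqrt D)$. On $\innp{w_i}$ the element $\sqrt D$ acts as left multiplication by a pure quaternion $x_i$ with $x_i^2=D$. This operator is self-adjoint, which means that $x_iw_i=-w_ix_i$. Hence $[Q]=(D,w_i^2)$ for each $i$. As $m$ is odd, summing gives $[Q]=(D,d)$. Thus $Q$ splits wherever $d$ is a square, contrary to assumption.\qed

\section{Matching multiplicities: Proof of Theorem \ref{mult}}\label{count}

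We now work over $\Q$. Let $S$ be a set of an even number $s\ge4$ of primes $p\equiv3\bmod4$, with $3\notin S$. For $T\subset S$ of even size put $N_T=\prod_{p\in T}p$. The algebra $Q_T=(-1,N_T)$ is ramified exactly at $T$. Set $N=N_S$ and $Q=Q_S$, with generators $i,j$ satisfying $i^2=-1$ and $j^2=N$.

Since $N\equiv1\bmod4$, we can write $N=x^2+y^2+z^2$ with $z\ne0$. The pure quaternion $u=Ni+xj+y\,ij$ has $u^2=-Nz^2$. Define spaces of rank $m$ by
\begin{equation}\label{VT}
V_T=\innp{\,j,\ u,\ i,\ \dots,\ i,\ N_Ti\,}.
\end{equation}
They have trivial discriminant, because $m$ is odd. Over $\R$ the summand $\innp j$ is indefinite. The other summands are definite of a common sign, since $u$ and $i$ lie in the same component of the cone of pure quaternions with negative square. Thus $V_T$ is admissible. It is also anisotropic, since an isotropic vector over $Q$ would span a totally isotropic plane in $\R^{n,1}$.

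By (\ref{scale}), $V_T$ is the twist of $V_\emptyset$ by a class that is trivial at infinity and has $\delta=[Q_T]$. By Theorem \ref{kneser}(a),(b) there are isometries $\psi_v\colon(V_\emptyset)_v\to(V_T)_v$ at all places. For $p\nmid2N$ they can be chosen integral, as $N_T$ is then the norm of a unit of $\Z_p[i]$. Put $\G_T=\SO(V_T)$. Given a compact open subgroup $K_\emptyset=\prod K_p$ of $\G_\emptyset(\A_f)$, transport it by $(\psi_p)$ to a subgroup $K_T$ of $\G_T(\A_f)$.

\begin{lemma}\label{level}
The group $K_\emptyset$ can be chosen so that
\begin{itemize}
\item[(i)] all eigenvalues of elements of $K_3$ are congruent to $1$ modulo $3$, and
\item[(ii)] $\G_T(\A_f)=K_T\,\G_T(\Q)$ for every $T$.
\end{itemize}
\end{lemma}

Fix such a choice, and put $\Gamma_T=\G_T(\Q)\cap K_T$. The only root of unity congruent to $1$ modulo $3$ is $1$, so $\Gamma_T$ is torsion-free. Also $\mathrm{SO}(n,1)$ is the product of its identity component and $\{\pm1\}$. Hence $M_T=\mathbf H^n/\Gamma_T$ is an orientable manifold, and it is closed because $V_T$ is anisotropic.

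For a space $U$ over $Q$, let $\E_T$ be the variety of isometric embeddings $U\to V_T$, and let $P$ be the group of isometries of $U$ over $\Q$. Then $P$ acts on $\Gamma_T\backslash\E_T(\Q)$ by precomposition.

\begin{proposition}\label{Pset}
If $U$ has rank less than $m$ and $U_\R$ is indefinite, the isomorphism class of the $P$--set $\Gamma_T\backslash\E_T(\Q)$ is independent of $T$.
\end{proposition}

We postpone the proofs of these two statements.

\pf{Proof of Theorem \ref{mult}} By Lemma \ref{proper}, the hull of every submanifold of $M_T$ has rank less than $m$. Fix a space $U$ as in Proposition \ref{Pset}. Let $\mathcal W$ be the set of subspaces $W\subset U_\R$ that belong to blocks with hull $U$; this set depends only on $U$. A subspace determines its hull. So $(\iota,W)\mapsto\iota(W)$ identifies the $P$--orbits on
\[ \big(\Gamma_T\backslash\E_T(\Q)\big)\times\mathcal W \]
with the submanifolds of $M_T$ whose hull is isometric to $U$.

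An element $\gamma\in\Gamma_T$ preserves $\iota(W)$ exactly when $\gamma\iota=\iota g$ for some $g\in P$ preserving $W$. The submanifold is therefore the quotient of the hyperbolic space of $W$ by the stabilizer of $(\Gamma_T\iota,W)$ in $P$. By Proposition \ref{Pset}, the orbits and their stabilizers do not depend on $T$. Letting $U$ vary, we conclude that $\mathcal{TG}(M_T)$ does not depend on $T$.

To compare commensurability classes, note that the Clifford algebra of $V_\emptyset$ is a product $C^+\times C^-$, as the discriminant is trivial. Since $m$ is odd, $[C^-]=[C^+]+[Q]$ \cite[(9.12)]{KMRT}. Twisting by $c$ adds $\delta(c)$ to both classes \cite[\S31]{KMRT}. The algebra with involution of $V_T$ therefore determines the unordered pair
\[ \big\{[C^+]+[Q_T],\ \ [C^+]+[Q_T]+[Q]\big\}. \]
By Lemma \ref{comm}, $M_T$ and $M_{T'}$ can be commensurable only if $T'=T$ or $T'=S\setminus T$. This gives $2^{s-2}$ pairwise incommensurable manifolds.

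Their volumes are compared at the end of this section. The first $r$ summands in (\ref{VT}), for $2\le r<m$, give a submanifold of dimension $2r-1$, and surfaces are exhibited in \S\ref{ex}.\qed

\pf{Proof of Lemma \ref{level}} Let $\theta$ denote the spinor norm. Take $K_3$ to be a principal congruence subgroup of level $3$. For $p\ne3$ we choose $K_p$ so that $\theta(K_p)$ contains $\Z_p^\times$ modulo squares. For almost all $p$ the stabilizer of a fixed global lattice will do. At each remaining prime it suffices to find a compact subgroup with this property, since a compact subgroup lies in a compact open one.

If the local space is isotropic, use the units of $\Z_p$, or of the maximal order of the division algebra $Q_p$, acting on a hyperbolic plane. On these $\theta$ is the identity or the reduced norm. If the local space is anisotropic, use the whole group $\G_\emptyset(\Q_p)$. It is compact, and $\theta$ is onto because $H^1(\Q_p,\Spin)=1$.

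Spinor norms are preserved by the $\psi_p$, so we may argue with any $T$. The map $\theta$ is onto on $\G_T(\R)$, and hence on $\G_T(\Q)$ by the Hasse principle for $\Spin$. Given $g\in\G_T(\A_f)$, choose $t\in\Q^\times$ so that $t\theta(g_p)$ is a unit modulo squares for every $p$. Changing the sign of $t$ if necessary, we may assume that $t\theta(g_3)$ is a square. Then $\theta(\kappa g\gamma)=1$ for suitable $\kappa\in K_T$ and $\gamma\in\G_T(\Q)$. The element $\kappa g\gamma$ lifts to $\Spin(\A_f)$, and so lies in $K_T\G_T(\Q)$ by strong approximation \cite[Theorem 7.12]{PlR}.\qed

\pf{Proof of Proposition \ref{Pset}} Fix $T$ and $T'$. We drop the subscript $T$, use primes for the objects attached to $T'$, and let $\psi\colon V\to V'$ be the adelic isometry that carries $K$ to $K'$.

\smallskip\emph{Existence of embeddings.} Suppose that $V=U\perp Y$. Then $Y$ is nonzero and definite. Choose a summand $\innp w$ of $Y$. No prime of $S$ splits in the imaginary field $\Q(w)$, so $[Q_T]+[Q_{T'}]=(a,w^2)$ for some $a>0$. Scaling $\innp w$ by $a$ is a twist of $V$ by a class that is trivial at infinity and has $\delta=[Q_T]+[Q_{T'}]$. By (\ref{VT}), $V'$ is a twist of $V$ by a class with the same two properties. The classes are equal by Theorem \ref{kneser}(a),(c), so $U$ embeds in $V'$. By symmetry we may assume from now on that both $\E(\Q)$ and $\E'(\Q)$ are nonempty.

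\smallskip\emph{A common quotient.} The map $\psi$ identifies $\Omega=K\backslash\E(\A_f)$ with $K'\backslash\E'(\A_f)$. So we have $P$--equivariant maps
\[ \rho\colon\Gamma\backslash\E(\Q)\to\Omega,\qquad\rho'\colon\Gamma'\backslash\E'(\Q)\to\Omega. \]
By Witt's theorem the isometry group of $V$ is transitive on $\E$ over $\Q$ and over each $\Q_p$. So is $\G$: either $Q$ is a division algebra over the field in question and all isometries have determinant $1$, or $Q$ is split and the complement of $U$ admits reflections. The stabilizers in $\G$ are connected, so Lang's theorem and Hensel's lemma at the good primes show that $\G(\A_f)$ is transitive on $\E(\A_f)$. By Lemma \ref{level}(ii), $\rho$ is onto, and likewise $\rho'$.

It now suffices to show that, for each $\omega\in\Omega$, the two fibers over $\omega$ are isomorphic as sets with an action of the stabilizer $P_\omega$. For this we show that all their points have one and the same stabilizer, and that the fibers have the same finite size.

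\smallskip\emph{Stabilizers.} For $g\in P$ and a rational or adelic embedding $\iota$, let $g_\iota$ act as $\iota g\iota^{-1}$ on the image of $\iota$ and as the identity on its complement. Suppose that $\iota$ is rational and that $\iota g=\gamma\iota$ with $\gamma\in\Gamma$. The restriction of $\gamma$ to the definite complement has finite order, so it is trivial by Lemma \ref{level}(i). Thus $\gamma=g_\iota$, and the stabilizer of $\Gamma\iota$ is
\[ \{g\in P~:~g_\iota\in K\}. \]
We have $g_{\kappa\iota}=\kappa g_\iota\kappa^{-1}$ for $\kappa\in K$, and $g_{\psi\iota}=\psi g_\iota\psi^{-1}$. So this group depends only on $\omega=K\iota$, and it is the same for the points of both fibers.

\smallskip\emph{Sizes.} Let $\omega=K\iota$ with $\iota$ rational. Let $Y$ be the complement of $\iota(U)$, and put $\J=\SO(Y)$ and $K_Y=K\cap\J(\A_f)$. Write $h\in\J(\A_f)$ as $\kappa\gamma$ with $\kappa\in K$ and $\gamma\in\G(\Q)$. Since $\G(\Q)$ is transitive on $\E(\Q)$ and $\J$ is the stabilizer of $\iota$, the rule $h\mapsto\Gamma\gamma\iota$ gives a bijection
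\[ K_Y\backslash\J(\A_f)/\J(\Q)\longrightarrow\rho^{-1}(\omega). \]
The groups $\J(\Q)\cap h^{-1}K_Yh$ are finite, and hence trivial by Lemma \ref{level}(i). As in Siegel's mass formula, we obtain
\begin{equation}\label{mass}
|\rho^{-1}(\omega)|=\frac{\tau(\J)}{\vol(\J(\R)\times K_Y)},
\end{equation}
where $\tau$ is the Tamagawa number and $\vol$ is Tamagawa measure.

Choose $\iota'\in\E'(\Q)$ above $\omega$, and define $Y'$, $\J'$ and $K'_{Y'}$ in the same way. After composing $\psi$ with an element of $K'$ we have $\psi\iota=\iota'$ at the finite places. There $\psi$ carries $Y$ to $Y'$ and $K_Y$ to $K'_{Y'}$. The spaces $Y$ and $Y'$ are isometric over $\R$ as well. They have the same discriminant, so $\J$ and $\J'$ are inner forms of each other, and $\tau(\J)=\tau(\J')$ by \cite{Ko2}.

Choose invariant volume forms on $\J$ and $\J'$ that correspond under an isometry over $\overline\Q$. An orthogonal group acts on such a form by $\pm1$, so every local isometry $Y_v\to Y'_v$ matches the local measures. Convergence factors are needed only in rank one, and they depend only on the discriminant. The right side of (\ref{mass}) is therefore the same for both fibers.\qed

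\medskip
The last argument also applies to $\G$ and $\G'$. By Lemma \ref{level}(ii), the volume of $\Gamma\backslash\G(\R)$ is $\tau(\G)/\vol(K)$. Hence all the $M_T$ have the same volume.

\section{Examples}

\subsection{}\label{ex}

Take $S=\{7,11,19,23\}$, so that $N=33649=12^2+4^2+183^2$. In $Q=(-1,33649)$ put $u=33649\,i+12\,j+4\,ij$. The four spaces
\[ \innp{j,\ u,\ ai},\qquad a=1,\ 77,\ 133,\ 161, \]
give four pairwise incommensurable closed hyperbolic 5--manifolds with the same totally geodesic spectrum. By (\ref{degree}) and Lemma \ref{proper}, all their submanifolds have dimension 3.

For $m\ge5$ and any $S$, the space $V_T$ contains $U=\innp{j,i,i}$. The quaternion $ij$ anticommutes with $i$ and $j$, so left multiplication by $ij$ is a self-adjoint operator on $U$, with square $N$. Its eigenspaces in $U_\R$ have signatures $(2,1)$ and $(3,0)$. It thus generates a block $L\cong\Q(\sqrt N)$ with $\deg B=3$, and $M_T$ contains totally geodesic surfaces. So for $n=9,13,21,\dots$ there are incommensurable arithmetic manifolds with the same nonempty spectrum of surfaces. By \cite{McR} this cannot happen for $n=3$.

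\subsection{}

The construction of Section \ref{count} also makes sense for $m=9$, and gives incommensurable 17--manifolds. By (\ref{degree}), a submanifold of dimension at least 6 whose hull is all of $V_T$ would have $[L:\Q]=2$ and $\deg B=9$. The proof of Lemma \ref{proper} rules this out. These manifolds therefore share all their submanifolds of dimension at least 6, with multiplicities. The proof of Theorem \ref{composite}, with $e=r=3$, distinguishes them by a 5--dimensional submanifold defined over a cubic field.

\section{Final remarks and questions}

We close with three problems that our arguments leave open.

\subsection{Triality}

Proposition \ref{blocks} needs the standard representation of $\mathrm{SO}(n,1)$ to come from an algebra over $F$, and this fails for trialitarian groups. The corresponding 7--manifolds do contain totally geodesic 3--manifolds \cite{BBKS}.

\medskip\noindent\textbf{Question.} \emph{Is a trialitarian hyperbolic 7--manifold determined up to commensurability by $\QTG$?}

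\subsection{Higher rank}

Meyer posed Question \ref{q1} for nonstandard locally symmetric spaces of any rank, and Theorem \ref{mult} answers it negatively in that generality. In higher rank, however, there are totally geodesic submanifolds that do not come from blocks, and they may carry more information.

\medskip\noindent\textbf{Question.} \emph{For which higher rank real forms of type $D_m$ do totally geodesic submanifolds determine the commensurability class of an arithmetic quotient?}

\subsection{Volumes}

The proof of Theorem \ref{composite} uses the whole algebra with involution of a submanifold. A closer analogue of the length spectrum would record only a number.

\medskip\noindent\textbf{Question.} \emph{Outside the exceptional dimensions, do the volumes of the submanifolds of a classical manifold determine its commensurability class?}

\begin{thebibliography}{99}

\bibitem{BBKS} M. Belolipetsky, N. Bogachev, A. Kolpakov and L. Slavich, \emph{Subspace stabilisers in hyperbolic lattices}, arXiv:2105.06897.

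\bibitem{Bo} A. Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966).

\bibitem{CHLR} T. Chinburg, E. Hamilton, D. D. Long and A. W. Reid, \emph{Geodesics and commensurability classes of arithmetic hyperbolic 3--manifolds}, Duke Math. J. \textbf{145} (2008).

\bibitem{Ga} S. Garibaldi, \emph{Outer automorphisms of algebraic groups and determining groups by their maximal tori}, Michigan Math. J. \textbf{61} (2012).

\bibitem{Kn} M. Kneser, \emph{Lectures on Galois cohomology of classical groups}, Tata Institute, 1969.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{Ko1} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986).

\bibitem{Ko2} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. \textbf{127} (1988).

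\bibitem{LM} J.-S. Li and J. Millson, \emph{On the first Betti number of a hyperbolic manifold with an arithmetic fundamental group}, Duke Math. J. \textbf{71} (1993).

\bibitem{LSV} A. Lubotzky, B. Samuels and U. Vishne, \emph{Division algebras and noncommensurable isospectral manifolds}, Duke Math. J. \textbf{135} (2006).

\bibitem{Mc} D. B. McReynolds, \emph{Geometric spectra and commensurability}, Canad. J. Math. \textbf{67} (2015).

\bibitem{McR} D. B. McReynolds and A. W. Reid, \emph{The genus spectrum of a hyperbolic 3--manifold}, Math. Res. Lett. \textbf{21} (2014).

\bibitem{Me} J. S. Meyer, \emph{Totally geodesic spectra of arithmetic hyperbolic spaces}, Trans. Amer. Math. Soc. \textbf{369} (2017). Numbering as in arXiv:1408.2579.

\bibitem{PlR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{PR1} G. Prasad and A. Rapinchuk, \emph{Weakly commensurable arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. IH\'ES \textbf{109} (2009).

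\bibitem{PR2} G. Prasad and A. Rapinchuk, \emph{Local--global principles for embedding of fields with involution into simple algebras with involution}, Comment. Math. Helv. \textbf{85} (2010).

\bibitem{Re} A. W. Reid, \emph{Isospectrality and commensurability of arithmetic hyperbolic 2-- and 3--manifolds}, Duke Math. J. \textbf{65} (1992).

\bibitem{Sa} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. \textbf{327} (1981).

\bibitem{Sch} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\end{thebibliography}

\end{document}
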